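\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fin}{{\operatorname{fin}}}
\newcommand{\con}[1]{\stackrel{#1}{\smallfrown}}

\title[Absence of atoms for Wigner integrals]{A short proof of the absence of atoms for Wigner integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{free probability theory, Wigner chaos, full Fock space, zero divisors, absence of atoms, small ball estimates}

\subjclass[2020]{46L54 (46L53, 60H05)}

\begin{document}

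\begin{abstract}
Wigner integrals are the multiple stochastic integrals of free Brownian motion. In 2015, T.~Mai proved that the distribution of a non-constant self-adjoint finite sum of Wigner integrals has no atoms and, more generally, that no non-zero element of the finite Wigner chaos is a zero divisor. His proof combines free Malliavin calculus with the analytic theory of non-commutative derivations.

We deduce both statements in a few lines from the product formula for Wigner integrals, without derivations and without estimates. The point is that if an element of degree $N$ has a kernel in the full Fock space, then its range contains a vector of degree $N-1$. A quantitative form of the argument also shows that the distribution function is H\"older continuous with the optimal exponent $1/N$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The stochastic calculus that P.~Biane and R.~Speicher developed in \cite{BS98} for a free Brownian motion $(S_t)_{t\geq0}$ attaches to every $f\in L^2(\R_+^n)$ a bounded operator
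$$I_n^S(f) = \int_{\R_+^n} f(t_1,\dots,t_n)\, dS_{t_1}\cdots dS_{t_n},$$
its Wigner integral. Finite sums of such operators make up the finite Wigner chaos.

For classical Brownian motion, Shigekawa \cite{Shi80} showed that the corresponding sums have a density unless they are constant. Nourdin and Peccati \cite[Remark 1.6]{NP13} asked whether atoms can occur in the free case, and Mai \cite[Theorems 2.4 and 5.12]{Mai15} proved that they cannot. The purpose of this note is to give a much shorter proof of his results, which appear below as Theorems \ref{MainThm} and \ref{thm:no-zero-divisors}.

For polynomials in finitely many variables, atoms were excluded by Shlyakhtenko and Skoufranis \cite{SS15} for free variables without atoms, and by Mai, Speicher, and Weber \cite{MSW17} and Charlesworth and Shlyakhtenko \cite{CS16} for variables of maximal free entropy dimension; see \cite{MSY23} for rational functions. These results do not cover the Wigner chaos, since absence of atoms is not preserved under limits. Moreover, the finite rank operators on which \cite{CS16,MSY23} rely become merely Hilbert--Schmidt for square-integrable integrands. The only earlier proof for the Wigner chaos that we know of is the one in \cite{Mai15}. It follows the scheme of \cite{MSW17}, and so do we:
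\begin{enumerate}
 \item\label{step1} An atom yields a relation $uY=0$, where $u\neq0$ and $Y\neq 0$ lies in the finite Wigner chaos.
 \item\label{step2} Thanks to the trace, there is also a projection $p\neq0$ with $Yp=0$.
 \item\label{step3} From $Y$ and $p$ one builds an element $Z\neq0$ of lower degree with $uZ=0$. This cannot go on forever.
\end{enumerate}

All the difficulty lies in Step \eqref{step3}. In \cite{Mai15}, the element $Z$ is a partial trace of a directional Malliavin gradient of $Y$. To see that it inherits the relation, one shows that directional gradients are closable, real, coassociative derivations, computes their adjoints by Voiculescu's formulas \cite{Voi98}, bounds these by Dabrowski's inequalities \cite{Dab10}, and extends the resulting estimate by Kaplansky's density theorem and an approximation in the graph norm. The shortcut in \cite[Remark 5.7]{Mai15} replaces Dabrowski's inequalities by a direct computation and leaves the other steps in place.

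Our observation is that one can define $Z$ on the full Fock space, with vacuum vector $\Omega$, by
\begin{equation}\label{eq:idea}
Z\Omega = Y(p\Omega\otimes h)
\end{equation}
for a suitable $h\in L^2(\R_+)$. Then $Z\Omega$ lies in the range of $Y$, so that $uY=0$ gives $uZ=0$ at once. That $Z$ has lower degree is read off from the product formula for Wigner integrals. None of the tools listed in the previous paragraph is needed, and no result of \cite{Mai15} is used.

The operator $\xi\mapsto\xi\otimes h$ in \eqref{eq:idea} is a right creation operator, and its commutators have a history. They provide Voiculescu's dual system for semicircular variables \cite[Section 5]{Voi98}. Dual systems were applied to regularity questions in \cite{CS16,MSY23}, and finite rank commutators already underlie Linnell's work on free groups \cite{Lin93}. Our only computation, Lemma \ref{lem:commutator}, is the version for square-integrable integrands of a formula of Miyagawa \cite[Lemma 3.3]{Miy22}, who used it to characterize rational operators. Diez \cite{Die23} considered commutators of this kind on the Wigner space and suggested that they could help with regularity problems. What we add is the use of \eqref{eq:idea} to carry out Step \eqref{step3}.

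Section \ref{sec:Wigner} recalls the standard facts that we need and states the main theorem. Section \ref{sec:proof} contains its complete proof. Section \ref{sec:Hoelder} is a supplement, which draws a sharp small ball estimate from the same lemma.

\tableofcontents

\section{Wigner integrals and their distributions}
\label{sec:Wigner}

\subsection{Distributions and kernels}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The \emph{distribution} of $X=X^\ast\in M$ is the compactly supported probability measure $\mu_X(B):=\tau(1_B(X))$ on $\R$. An \emph{atom} is a point of positive mass.

For any $X\in M$, the operators $X^\ast X$ and $XX^\ast$ have the same moments, because $\tau$ is a trace. Hence they have the same distribution. Comparing the masses at $0$, we get the familiar equality
\begin{equation}\label{eq:kernels}
\tau(p_{\ker X}) = \tau(p_{\ker X^\ast})
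\end{equation}
for the kernel projections $p_{\ker X}=1_{\{0\}}(X^\ast X)$ and $p_{\ker X^\ast}=1_{\{0\}}(XX^\ast)$.

\subsection{Wigner integrals and the full Fock space}

Let $(S_t)_{t\geq0}$ be a \emph{free Brownian motion} in $(M,\tau)$. Thus $S_0=0$, and for $s<t$ the increment $S_t-S_s$ is a centered semicircular element of variance $t-s$, free from $\{S_r\mid r\leq s\}$. We write $\cS\subseteq M$ for the von Neumann algebra that it generates.

If $f$ is the indicator function of a box $[s_1,t_1]\times\dots\times[s_n,t_n]$ whose sides are pairwise disjoint intervals in $\R_+=[0,\infty)$, its \emph{Wigner integral} is
$$I_n^S(f):=(S_{t_1}-S_{s_1})\cdots(S_{t_n}-S_{s_n}).$$
This extends to a linear isometry $I_n^S: L^2(\R_+^n)\to L^2(\cS,\tau)$. For $n=0$, we put $L^2(\R_+^0):=\C$ and $I_0^S(c):=c1$. The \emph{full Fock space} is the Hilbert space
$$\F:=\bigoplus_{n=0}^\infty L^2(\R_+^n).$$
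Its vectors are written as $\xi=(\xi_n)_{n\geq0}$, and $\Omega:=(1,0,0,\dots)$ is the \emph{vacuum vector}.

The following foundational facts are all that we quote; see \cite[Section 5.3]{BS98} or the exposition in \cite{KNPS12}.

\begin{theorem}[Biane and Speicher, \cite{BS98}]\label{thm:BS}
Every Wigner integral is bounded, that is, it belongs to $\cS$. The map $I^S:\F\to L^2(\cS,\tau)$, $I^S(\xi):=\sum_n I_n^S(\xi_n)$, is unitary. For $f\in L^2(\R_+^n)$ and $g\in L^2(\R_+^m)$, the product formula
\begin{equation}\label{eq:product}
I_n^S(f)\,I_m^S(g)=\sum_{k=0}^{\min\{n,m\}} I^S_{n+m-2k}(f\con{k}g)
\end{equation}
holds, where for $x\in\R_+^{n-k}$ and $y\in\R_+^{m-k}$
$$(f\con{k}g)(x,y):=\int_{\R_+^k} f(x,s_1,\dots,s_k)\,g(s_k,\dots,s_1,y)\,ds_1\cdots ds_k.$$
\end{theorem}

We identify $L^2(\cS,\tau)$ with $\F$ through $I^S$, so that $\cS$ acts on $\F$ by left multiplication. For $X\in\cS$ we then have $(X\Omega)_0=\tau(X)$ and $\|X\Omega\|^2=\tau(X^\ast X)$. In particular, $X\Omega=0$ implies $X=0$.

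\begin{definition}
A vector $f\in\F$ has \emph{degree} $N$ if $f_N\neq0$ and $f_n=0$ for all $n>N$. In that case, $Y=I^S(f)$ is an operator in $\cS$ with $Y\Omega=f$, and we also call $N$ the degree of $Y$. These operators, together with $0$, form the \emph{finite Wigner chaos} $\cS_\fin$.
\end{definition}

The construction gives $I_n^S(f)^\ast=I_n^S(f^\ast)$ with $f^\ast(t_1,\dots,t_n):=\overline{f(t_n,\dots,t_1)}$. So $\cS_\fin$ is closed under adjoints, and $I_n^S(f)$ is self-adjoint when $f$ is \emph{mirror symmetric}, meaning $f=f^\ast$.

\subsection{Main theorem}

\begin{theorem}[Mai, \cite{Mai15}]\label{MainThm}
Let $N\geq1$, and let $f_n\in L^2(\R_+^n)$, $1\leq n\leq N$, be mirror symmetric with $f_N\neq0$. Then
$$Y:=I_1^S(f_1)+\dots+I_N^S(f_N)$$
satisfies $\mu_Y(\{\alpha\})=0$ for every $\alpha\in\R$.
\end{theorem}

\section{Proof of Theorem \ref{MainThm}}
\label{sec:proof}

\subsection{Reduction by right creation operators}

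For $\xi\in\F$ and $h\in L^2(\R_+)$, we put $\xi\otimes h:=\sum_m\xi_m\otimes h$, where $(\xi_m\otimes h)(x,t):=\xi_m(x)h(t)$. This is a vector in $\F$ of norm $\|\xi\|\,\|h\|$.

\begin{lemma}\label{lem:commutator}
Let $Y=I^S(f)$ have degree $N\geq1$. For $\xi\in\F$ and $h\in L^2(\R_+)$, the vector
$$g:=Y(\xi\otimes h)-(Y\xi)\otimes h$$
satisfies $g_j=0$ for $j\geq N$ and $g_{N-1}=\xi_0\,(f_N\con{1}h)$.
\end{lemma}

\begin{proof}
Expand $I_n^S(f_n)(\xi_m\otimes h)$ and $(I_n^S(f_n)\xi_m)\otimes h$ by \eqref{eq:product}. A contraction of order $k\leq \min\{n,m\}$ does not reach the variable of $h$, so that
$$f_n\con{k}(\xi_m\otimes h)=(f_n\con{k}\xi_m)\otimes h.$$
Hence all terms cancel in the difference, except the one with $k=m+1$, which is present only if $m<n$. Since $Y$ is bounded, we may sum over $m$ and $n$ to get
$$g=\sum_{0\leq m<n\leq N} f_n\con{m+1}(\xi_m\otimes h).$$
The term with indices $(m,n)$ is a function of $n-m-1$ variables. This number is at most $N-1$, with equality only for $(m,n)=(0,N)$.
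\end{proof}

\subsection{Absence of zero divisors and of atoms}

\begin{theorem}[Mai, \cite{Mai15}]\label{thm:no-zero-divisors}
If $0\neq Y\in\cS_\fin$ and $0\neq u\in\cS$, then $uY\neq0$ and $Yu\neq0$.
\end{theorem}

\begin{proof}
By taking adjoints, it suffices to show $uY\neq0$. Fix $u\neq0$, and suppose that $Y=I^S(f)\neq0$ has the smallest possible degree $N$ subject to $uY=0$. Clearly $N\geq1$.

Since $Y^\ast u^\ast=0$, the kernel of $Y^\ast$ is non-zero. By \eqref{eq:kernels}, the projection $p:=p_{\ker Y}\in\cS$ has $\tau(p)>0$. As $f_N\neq0$, there is $h\in L^2(\R_+)$ with $f_N\con{1}h\neq0$. We apply Lemma \ref{lem:commutator} to $\xi=p\Omega$, for which $Y\xi=0$ and $\xi_0=\tau(p)\neq0$. It shows that
$$g=Y(p\Omega\otimes h)$$
has degree exactly $N-1$. Thus $Z:=I^S(g)$ is a non-zero element of $\cS_\fin$ of degree $N-1$, and
$$uZ\Omega=ug=uY(p\Omega\otimes h)=0.$$
Hence $uZ=0$, which contradicts the minimality of $N$.
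\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The spectral projection $u:=1_{\{\alpha\}}(Y)\in\cS$ satisfies $u(Y-\alpha1)=0$, and $Y-\alpha1\in\cS_\fin$ is non-zero because $f_N\neq0$. Theorem \ref{thm:no-zero-divisors} gives $u=0$, so $\mu_Y(\{\alpha\})=\tau(u)=0$.
\end{proof}

\begin{remark}
For real $h$, and in the notation of \cite{Mai15}, the element $Z$ is $(\operatorname{id}\otimes\tau)\big((\overline{\nabla}^hY)\cdot p\big)$, the mirror image of the element $\Delta_{p,h}Y$ used there. So the two proofs perform the same reduction. The saving comes from recognizing $Z\Omega$ as a vector in the range of $Y$. This takes the place of the key inequality \cite[Proposition 4.14]{Mai15} and of all the theory needed to prove and apply it.
\end{remark}

\section{A quantitative version}
\label{sec:Hoelder}

Nothing in this section is needed for Theorem \ref{MainThm}. We show that, when kernel projections are replaced by spectral projections, the argument gives a free counterpart of the small ball inequality of Carbery and Wright \cite{CW01}.

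The idea of quantifying the reduction in this way goes back to \cite{CS16}. Banna and Mai \cite[Theorem 1.1]{BM20} used it to obtain the H\"older exponent $1/(2^N-1)$ for polynomials of degree $N$ in any tuple with Lipschitz conjugate variables. For semicircular variables, the next theorem improves this exponent to $1/N$ and covers the whole finite Wigner chaos.

\begin{theorem}\label{thm:Hoelder}
Let $Y=I^S(f)$ be self-adjoint of degree $N\geq1$. Then
$$\mu_Y([\alpha-\epsilon,\alpha+\epsilon])\leq 2\sqrt{N}\,\Big(\frac{\epsilon}{\|f_N\|}\Big)^{1/N}\qquad\text{for all $\alpha\in\R$ and $\epsilon>0$}.$$
\end{theorem}

\begin{proof}
Put $C_0:=1$ and $C_N:=2\sqrt{2N-1}\,C_{N-1}$. The inequality of arithmetic and geometric means gives $1\cdot3\cdots(2N-1)\leq N^N$, so $C_N\leq(2\sqrt N)^N$. We prove two statements together, in which $Y=I^S(f)$ need not be self-adjoint.
\begin{itemize}
 \item[$(A_N)$] If $f$ has degree $N\geq1$ and $\epsilon>0$, then
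 $$\|f_N\|\,\mu_{|Y|}([0,\epsilon])^N\leq C_N\,\epsilon.$$
 \item[$(B_N)$] If $f_n=0$ for all $n>N$ and $e\in\cS$ is a projection, then
 $$\|f_N\|\,\tau(e)^{N+1/2}\leq\sqrt{2N+1}\,C_N\,\|ef\|.$$
\end{itemize}
The theorem follows from $(A_N)$ applied to $Y-\alpha1$. Statement $(B_0)$ holds with equality.

\emph{$(B_{N-1})$ implies $(A_N)$.} Let $p:=1_{[0,\epsilon]}(|Y|)$ and $q:=1_{[0,\epsilon]}(|Y^\ast|)$. Then $\|Yp\|\leq\epsilon$ and $\|qY\|\leq\epsilon$. Both projections have trace $s:=\mu_{|Y|}([0,\epsilon])$, since $Y^\ast Y$ and $YY^\ast$ have the same distribution.

Choose an orthonormal basis $(h_i)$ of $L^2(\R_+)$ consisting of real functions, and put $r_i\xi:=\xi\otimes h_i$. These isometries have mutually orthogonal ranges with closed span $\Omega^\perp$, so
\begin{equation}\label{eq:Parseval}
\sum_i\|r_i^\ast\xi\|^2=\|\xi\|^2-|\xi_0|^2\qquad\text{for all $\xi\in\F$}.
\end{equation}
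We have $r_i^\ast\Omega=0$ and $r_i^\ast\xi_m=\xi_m\con{1}h_i$ for $m\geq1$. By \eqref{eq:product}, the operator $r_i+r_i^\ast$ is therefore right multiplication by $I_1^S(h_i)$, which commutes with $Y$. Hence
$$g^{(i)}:=(Yr_i-r_iY)p\Omega=(r_i^\ast Y-Yr_i^\ast)p\Omega.$$
By Lemma \ref{lem:commutator}, we have $g^{(i)}_j=0$ for $j\geq N$ and $g^{(i)}_{N-1}=s\,r_i^\ast f_N$. Applying $(B_{N-1})$ to $g^{(i)}$ and $q$ gives
$$s^{N+1/2}\,\|r_i^\ast f_N\|\leq\frac{C_N}{2}\,\|qg^{(i)}\|\leq\frac{C_N}{2}\big(\|r_i^\ast Yp\Omega\|+\epsilon\|r_i^\ast p\Omega\|\big).$$
Taking $\ell^2$-norms over $i$ and using \eqref{eq:Parseval}, we arrive at
$$s^{N+1/2}\,\|f_N\|\leq\frac{C_N}{2}\big(\|Yp\Omega\|+\epsilon\|p\Omega\|\big)\leq C_N\,\epsilon\,s^{1/2},$$
which proves $(A_N)$.

\emph{$(A_N)$ implies $(B_N)$.} We may assume $f_N\neq0$. Put $a:=\|f_N\|/C_N$, $t:=\tau(e)$, and $q_\epsilon:=1_{[0,\epsilon]}(|Y^\ast|)$. By $(A_N)$, we have $\tau(eq_\epsilon)\leq\tau(q_\epsilon)\leq(\epsilon/a)^{1/N}$. Since also $\tau(e(1-q_\epsilon))\geq0$, the spectral theorem yields
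\begin{align*}
\|ef\|^2=\tau(eYY^\ast)&=\int_0^\infty2\epsilon\,\tau\big(e(1-q_\epsilon)\big)\,d\epsilon\\
&\geq\int_0^{at^N}2\epsilon\,\big(t-(\epsilon/a)^{1/N}\big)\,d\epsilon=\frac{a^2\,t^{2N+1}}{2N+1}.
\end{align*}
This is $(B_N)$.
\end{proof}

\begin{remark}
The exponent $1/N$ cannot be improved: the operator $Y=S_1^N$ has degree $N$, and $\mu_Y([-\epsilon,\epsilon])\sim\frac{2}{\pi}\epsilon^{1/N}$ as $\epsilon\to0$. We do not settle here whether $\mu_Y$ is always absolutely continuous, as conjectured in \cite{Mai15}.
\end{remark}

\end{document}
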